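# Optimal order of the hidden symmetry of the quantum Calogero-Moser system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-particle quantum Calogero-Moser Hamiltonian with the inverse-square potential is shown to have $2N-1$ independent integrals of order at most about $2\sqrt N$, in place of the usual $N$. For this Hamiltonian and each of the higher ones we find the exact number of independent integrals of order at most $m$, and hence the least possible order of a complete set. The optimal sets are explicit. Classical mechanics and the root system $B_N$ are also treated.

## 1 Introduction

The rational $N$-particle Calogero-Moser system has $2N-1$ independent integrals of motion, the largest possible number. Wojciechowski [1] proved this in classical mechanics. In the quantum case Kuznetsov [2] attached to each commuting Hamiltonian $H_k$ a list of operators commuting with it,

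$$
\left[\,H_1,\ \ldots,\ H_N\ \big|\ B^{(k)}_1,\ \ldots,\ B^{(k)}_{N-1}\,\right],\qquad \operatorname{order}B^{(k)}_j=j+k-1 . \tag{1.1}
$$

For $2\le k\le N$ the highest order in this list is $N+k-2$. The construction was later explained through conformal symmetry [3, 5] and extended to other root systems [4]. The underlying algebras were studied in [6, 7, 8]. All complete sets of integrals that we know of contain an operator of order at least $N$.

Here we show that much lower orders suffice, and we find the lowest. Put

$$
d(m)=\sum_{a\ge1}\max\{0,\,m+1-(k-1)a\},\qquad \rho(m)=\min\{2N,\ d(m)+\min(m,N)\}. \tag{1.2}
$$

Our main result, Theorem 7.2, is that for a non-zero potential and $m\ge k-1$ the maximal number of independent integrals of $H_k$ of order at most $m$ is exactly $\rho(m)-1$. The upper bound covers all differential operators with smooth coefficients, with no symmetry assumed, and it holds at integer couplings too.

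The optimal order of a complete set is therefore the least $m$ with $\rho(m)=2N$. We denote it by $m_k$. For the physical Hamiltonian and for general $k$ we have

$$
m_2=\left\lceil\frac{\sqrt{16N+9}-3}{2}\right\rceil,\qquad \left|\,m_k-2\sqrt{(k-1)N}\,\right|\le k. \tag{1.3}
$$

Thus order 3 is enough for four particles, order 5 for ten, and order 62 for a thousand.

## 2 Operators of Dunkl's type

Let $x_{ij}=x_i-x_j$, let $P_{ij}$ be the transpositions, and let $g\in\mathbb R$. We use Dunkl's operators [9] in the gauge

$$
D_i=\partial_i-g\sum_{j\ne i}\frac1{x_{ij}}P_{ij}.
$$

They commute with each other, and permutations act on them as on the $x_i$. The sums $I_k=\sum_iD_i^k$ satisfy

$$
[I_k,x_i]=kD_i^{k-1}, \tag{2.1}
$$

as one sees by summing the formula of [2, Proposition 4.1].

For a permutation-invariant operator $A$, let $\operatorname{Res}A$ be the differential operator which agrees with $A$ on symmetric functions. The map $\operatorname{Res}$ respects products. Suppose $A$ is a polynomial in the $x_i,D_i$ of degree $n$ in the $D_i$. Then $\operatorname{Res}A$ has order at most $n$, and its symbol of degree $n$ is obtained by replacing $D_i$ with a commuting variable $\xi_i$ in the terms of degree $n$.

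## 3 Quantum Calogero-Moser system

The commuting Hamiltonians are $H_k=\operatorname{Res}I_k$. In particular,

$$
H_2=\sum_i\partial_i^2-2\gamma\sum_{i<j}\frac1{x_{ij}^2},\qquad \gamma=g(g-1).
$$

These are the operators $\widetilde H_k$ of [2]. The choice of gauge affects neither orders nor principal symbols. We leave aside the total momentum $H_1$, fix $2\le k\le N$, and put

$$
r=k-1,\qquad \delta=\sum_i\xi_i^r\frac{\partial}{\partial x_i}.
$$

**Definition 3.1.** An *integral* of $H_k$ is a differential operator which commutes with $H_k$ and has smooth coefficients on a connected open set $\Omega\subset\mathbb R^N$ disjoint from the walls $x_{ij}=0$. Integrals are *independent* if their principal symbols are algebraically independent.

Ordered monomials in independent integrals are linearly independent, as one sees from the top-order part of a relation. So this notion implies the one in [2, Definition 4.4].

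The principal symbol $\sigma$ of an integral satisfies $\delta\sigma=0$. We need the following standard finiteness property of this equation.

**Proposition 3.2.** *Let $f$ be a homogeneous polynomial in $\xi$ with coefficients smooth on $\Omega$. There is an $n$ such that every $n$th derivative of a coefficient of $f$ is a linear combination, with constant coefficients, of derivatives of the coefficients of $\delta f$. In particular, if $\delta f$ is polynomial in $x$, then so is $f$.*

**Proof.** The operator $\delta$ acts on the column of coefficients by a matrix $Q(\partial)$, where $Q(\theta)$ is the matrix of multiplication by $\sum_i\theta_i\xi_i^r$. This matrix is injective for every complex $\theta\ne0$. By the Nullstellensatz, the ideal of its maximal minors contains all monomials $\theta^\alpha$ of some degree $n$. Cramer's rule then gives polynomial matrices $U_\alpha$ with $U_\alpha(\theta)Q(\theta)=\theta^\alpha\cdot\mathbf 1$. ∎

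Hence the principal symbols of integrals are polynomials in $x$ and $\xi$. Full symbols below are taken with derivatives on the right.

**Proposition 3.3.** *Up to terms of degree less than $k-2$ in $\xi$, the full symbol of $H_k$ is $\sum_i\xi_i^k+V$, where*

$$
V=-k\gamma\sum_{i<j}\frac{R_{ij}}{x_{ij}^2},\qquad R_{ij}=\frac{\xi_i^r-\xi_j^r}{\xi_i-\xi_j}.
$$

**Proof.** The part $h_l$ of degree $k-l$ in $\xi$ is homogeneous of degree $-l$ in $x$. The terms of degree $k$ in $[H_2,H_k]=0$ give $\xi\cdot\partial_xh_1=0$. Proposition 3.2 with $r=1$ makes $h_1$ a polynomial, so $h_1=0$. The terms of degree $k-1$ now give

$$
2\,\xi\cdot\partial_xh_2=4k\gamma\sum_{i<j}\frac{\xi_i^r-\xi_j^r}{x_{ij}^3}.
$$

The function $V$ solves this equation, and $h_2-V=0$ by the same argument. ∎

## 4 Polarised power sums

Write $z_i=(x_i,\xi_i)$. For an exponent $e=(a,b)\in\mathbb Z_{\ge0}^2$ put $z_i^e=x_i^a\xi_i^b$ and

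$$
p_e=p_{ab}=\sum_{i=1}^Nx_i^a\xi_i^b .
$$

In what follows a *line* is a line through the origin in the plane of exponents.

**Theorem 4.1.** *Let $E$ be a set of non-zero exponents. The polynomials $p_e$, $e\in E$, are algebraically independent if and only if $|E|\le2N$ and every line contains at most $N$ points of $E$.*

**Proof.** The sums belonging to a line with primitive vector $e_0$ are functions of the $N$ quantities $z_i^{e_0}$. So the conditions are necessary.

For sufficiency we use induction on $N$, the case $N=0$ being empty. Adding points on new lines, we may assume $|E|=2N$. Let $J_E$ be the Jacobian of the $p_e$ with respect to the derivations $x_i\partial_{x_i},\ \xi_i\partial_{\xi_i}$. Laplace expansion along the two rows of the last particle gives

$$
J_E=\sum_{\{e,e'\}\subset E}\pm\det(e,e')\;z_N^{e+e'}\;J_{E\setminus\{e,e'\}}(z_1,\ldots,z_{N-1}). \tag{4.1}
$$

By induction, a term is non-zero exactly when $e,e'$ are not collinear and every line contains at most $N-1$ of the remaining points. Call such a pair admissible. Choose a real linear form $\lambda$ which is injective on $E$.

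Suppose that some line contains $N$ points of $E$. The admissible pairs are then exactly those with one point on this line and one off it. So $\lambda(e+e')$ attains its maximum at a single admissible pair.

Otherwise all non-collinear pairs are admissible. Let $e$ maximise $\lambda$ on $E$, and let $e'$ maximise it among the points off the line of $e$. Every admissible pair has a point off that line, so $\{e,e'\}$ is again the only maximum.

In both cases one monomial in $z_N$ occurs in exactly one non-zero term of (4.1). Hence $J_E\ne0$. ∎

The use of an extremal monomial is in the spirit of Draisma's tropical method [10]. Related independence questions for secant varieties are studied in [11].

Give the exponent $(a,b)$ the *weight* $ra+b$, and let $E_m$ be the set of non-zero exponents of weight at most $m$. It has $m$ points with $a=0$ and $d(m)$ points with $a\ge1$.

**Proposition 4.2.** *We have $k\le m_k\le N+k-2$. Equality on the right holds if and only if $k=N$ or $(N,k)=(3,2)$. For $k=2$ we have $\rho(m)=\min\{2N,\,m(m+3)/2\}$. The relations (1.3) hold.*

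**Proof.** The two bounds follow from $\rho(r)=k<2N$ and $d(N+k-2)\ge N$.

For $k=2$ we have $d(m)=m(m+1)/2$. This gives the formulas for $\rho$ and $m_2$, and shows that $m_2=N$ only for $N\le3$.

For $k\ge3$ take $m=N+k-3\ge N$. If $k<N$, then $d(m)\ge(N-1)+(N-k)\ge N$. If $k=N$, then $d(m)=N-1$. This settles the case of equality.

Finally, counting lattice points by areas gives $d(m)\ge(m-r)^2/2r$ for $m\ge r$, and $|E_m|\le(m+k)^2/2r$. Since $\min\{2N,d(m)\}\le\rho(m)\le|E_m|$, the estimate in (1.3) follows. ∎

## 5 Integrals of low order

Let $S_0=\sum_jx_j$, and introduce the operators

$$
M_i=x_iI_r-S_0D_i^r,\qquad Y_{ab}=\operatorname{Res}\sum_{i=1}^NM_i^aD_i^b . \tag{5.1}
$$

The operator $M_i$ is the sum over $j$ of the deformed rotations $x_iD_j^r-x_jD_i^r$ of [2, Section 8]. It was observed there that symmetric combinations of such rotations give integrals. One has $Y_{0b}=H_b$, $Y_{10}=0$ and $Y_{1b}=-B^{(k)}_b$. So the list (1.1) uses only $a\le1$, and the gain in order comes from allowing $a\ge2$.

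**Proposition 5.1.** *The operator $Y_{ab}$ commutes with $H_k$ and has order at most $ra+b$. Its symbol of that degree is*

$$
y_{ab}=p_{ab}(\mu,\xi),\qquad \mu_i=x_i\,p_{0r}-p_{10}\,\xi_i^r .
$$

**Proof.** By (2.1), $[I_k,M_i]=kD_i^rI_r-kI_rD_i^r=0$. The sum in (5.1) is permutation-invariant, so we may apply $\operatorname{Res}$. ∎

List the exponents with $a\ge1$ by increasing weight, and within a weight by increasing $a$. For $r\le m\le m_k$ define a set $F_m$ consisting of

- the exponents $(0,b)$ with $1\le b\le\min(m,N)$;
- the first $\rho(m)-\min(m,N)$ exponents of the list.

Then $(1,0)\in F_m\subset E_m$ and $|F_m|=\rho(m)$.

**Theorem 5.2.** *For every $g$ and every $m$ with $r\le m\le m_k$, the operators $Y_e$ with $e\in F_m\setminus\{(1,0)\}$ are $\rho(m)-1$ independent integrals of $H_k$ of order at most $m$.*

**Proof.** The line $a=0$ contains at most $N$ points of $F_m$. Any other line contains at most $m/r$ points, and $m\le N+r-1\le rN$. By Theorem 4.1, the $p_e$ with $e\in F_m$ are algebraically independent.

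The set $F_m\cup\{(0,0)\}$ is closed under lowering $a$. This is clear as long as $a$ stays positive. For the last step, note that $(a,b)\in F_m$ with $a\ge1$ implies $b\le m-r\le N-1$.

Put $\bar p_e=\sum_i(x_i-p_{10}/N)^a\xi_i^b$, so that $\bar p_{10}=0$. By the binomial formula, each $p_e$ with $e\in F_m$ is a polynomial in $p_{10}$ and the $\bar p_{e'}$ with $e'\in F_m\setminus\{(1,0)\}$. These $\rho(m)-1$ polynomials $\bar p_{e'}$ are therefore independent. Equivalently, the corresponding $p_{e'}$ are independent on the hyperplane $\Pi=\{p_{10}=0\}$.

The map $(x,\xi)\mapsto(\mu,\xi)$ takes values in $\Pi$. Its image is dense in $\Pi$, because on $\Pi$ it merely multiplies $x$ by $p_{0r}$. Hence the $y_{e'}$ are independent. ∎

For $m=m_k$ this is a complete set of $2N-1$ integrals. It contains $H_k$, since $m_k\ge k$.

## 6 Permutation symmetry

To prove optimality we must control all integrals. The first step adapts Taniguchi's analysis near a wall [12], where the principal symbols were constant, to symbols depending on $x$.

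**Proposition 6.1.** *Let $\gamma\ne0$, and let $\sigma$ be the principal symbol of an integral of $H_k$. Then, for all $i\ne j$,*

$$
(\partial_{\xi_i}-\partial_{\xi_j})\sigma=0,\qquad(\partial_{x_i}-\partial_{x_j})\sigma=0\qquad\text{on }\ z_i=z_j . \tag{6.1}
$$

**Proof.** Let $\sigma+\sigma_1+\sigma_2+\cdots$ be the full symbol, in decreasing degree in $\xi$. Put

$$
\delta_l=\binom kl\sum_i\xi_i^{k-l}\partial_{x_i}^l,\qquad \{f,h\}=\partial_\xi f\cdot\partial_xh-\partial_xf\cdot\partial_\xi h.
$$

By Proposition 3.3, the three highest terms of the commutator with $H_k$ give

$$
\delta\sigma=0,\qquad k\delta\sigma_1+\delta_2\sigma=0,\qquad k\delta\sigma_2+\delta_2\sigma_1+\delta_3\sigma+\{V,\sigma\}=0. \tag{6.2}
$$

By Proposition 3.2, $\sigma$ and $\sigma_1$ are polynomials. Hence $\delta\sigma_2$ is rational in $x$.

Take $(i,j)=(1,2)$, and use the coordinates $\tau=x_{12},\ x_1+x_2,\ x_3,\ldots,x_N$. The last equation gives the Laurent expansion

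$$
\delta\sigma_2=2\gamma R_{12}\,\phi\;\tau^{-3}+O(\tau^{-2}),\qquad \phi=(\partial_{\xi_1}-\partial_{\xi_2})\sigma\big|_{\tau=0}.
$$

By Proposition 3.2 again, $B=\partial_\tau^n\sigma_2$ is rational in $x$ for some $n$. It is polynomial in $\xi$.

Suppose $\phi\ne0$. Then $\delta B$ has a pole at $\tau=0$ whose leading coefficient is a non-zero constant times $R_{12}\phi$. So $B$ has a pole there as well, say $B=B_0\tau^{-q}+\cdots$. The operator $\delta$ equals $(\xi_1^r-\xi_2^r)\partial_\tau$ plus derivatives along the wall. The leading coefficient of $\delta B$ is therefore $-q(\xi_1-\xi_2)R_{12}B_0$. Thus $\xi_1-\xi_2$ divides $\phi$, which is the first condition in (6.1).

Now apply $\partial_{\xi_1}-\partial_{\xi_2}$ to $\delta\sigma=0$:

$$
r\,(\xi_1^{r-1}\partial_{x_1}-\xi_2^{r-1}\partial_{x_2})\sigma+\delta(\partial_{\xi_1}-\partial_{\xi_2})\sigma=0 .
$$

The vector field $\delta$ is tangent to the subspace $z_1=z_2$, so the second term vanishes there. This gives the second condition. ∎

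The *length* of a monomial $z_1^{e_1}\cdots z_N^{e_N}$ is the number of non-zero $e_i$. The *full part* of a polynomial is the sum of its terms of length $N$.

**Proposition 6.2.** *Let a polynomial $\sigma$ satisfy (6.1).*

*(a) If a monomial has degree one in $z_i$ and degree one in $z_j$, then exchanging $z_i$ and $z_j$ does not change its coefficient in $\sigma$.*

*(b) If the full part of $\sigma$ is symmetric, then $\sigma$ is symmetric.*

**Proof.** Fix a monomial in the variables other than $z_i,z_j$. Let $c(e,e')$ be the coefficient in $\sigma$ of its product with $z_i^ez_j^{e'}$. Multiplying the two conditions (6.1) by $\xi_i$ and $x_i$, respectively, gives the vector equations

$$
\sum_{e+e'=f}(e-e')\,c(e,e')=0\qquad\text{for every exponent }f. \tag{6.3}
$$

For $f=(1,1)$, the coefficient of the vector $(1,-1)$ gives (a).

For (b) we use downward induction on the length. Suppose the terms of length $l+1\le N$ form a symmetric polynomial. Consider a monomial of length $l$ with $e_i=f\ne0$ and $e_j=0$. The terms of (6.3) with $e,e'\ne0$ belong to length $l+1$ and cancel. What remains is $c(f,0)=c(0,f)$.

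So a non-zero exponent can be moved to an empty place without changing the coefficient. Three such moves exchange any two non-zero exponents. Hence the terms of length $l$ also form a symmetric polynomial. ∎

**Theorem 6.3.** *Let $\gamma\ne0$, and let $\sigma$ be the principal symbol of an integral of $H_k$ of order $m<m_k$. Then $\sigma(x,\xi)-\sigma(0,\xi)$ is symmetric. If $m\le N$, then $\sigma$ is symmetric.*

**Proof.** The conditions $\delta\sigma=0$ and (6.1) pass to the components homogeneous in $x$. So we may assume that $\sigma$ has degree $s$ in $x$. By Proposition 6.2(b) it suffices to examine the full part. For $s=0$ and $m\le N$ the full part is a multiple of $\xi_1\cdots\xi_N$. From now on let $s\ge1$.

Put $\eta_i=\xi_i^r$, and write uniquely

$$
\sigma=\sum_\beta\xi^\beta\sigma_\beta(x,\eta),\qquad 0\le\beta_i<r .
$$

Here $\sigma_\beta$ has degree $t$ in $\eta$, where $m=rt+|\beta|$. Each $\sigma_\beta$ is killed by $\sum_i\eta_i\partial_{x_i}$, so it is a highest weight vector for the standard action of $\mathrm{sl}(2)$ on the pairs $(x_i,\eta_i)$. Hence $t\ge s$ whenever $\sigma_\beta\ne0$, and $\sigma_\beta$ is $\mathrm{sl}(2)$-invariant if $t=s$.

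*The case $k\ge3$.* Every monomial of $\sigma$ has length at most

$$
s+t+|\beta|\le m-(r-2)t\le m-k+3 .
$$

If $k<N$, this is less than $N$ by Proposition 4.2, and the full part is zero.

If $k=N$, a monomial of length $N$ requires $m=2N-3<2r$. Then $s=t=1$, and the full part has the form

$$
\sum_{i\ne j}c_{ij}\,x_i\,\xi_j^r\prod_{l\ne i,j}\xi_l .
$$

The equation $\delta\sigma=0$ gives $c_{ij}=-c_{ji}$. Proposition 6.2(a) shows that $c_{ij}$ depends on $j$ only. Since $N\ge3$, all the $c_{ij}$ vanish.

*The case $k=2$.* Here $t=m\ge s$ and $m(m+3)<4N$. If $s+m\le N$, the full part has degree one in every $z_i$, and it is symmetric by Proposition 6.2(a).

Otherwise $N\le2m-1$, so $m(m+3)<8m-4$ and $m\in\{2,3\}$. This leaves only $(N,m)=(3,2)$ and $(5,3)$, with $s=m$. Then $\sigma$ is $\mathrm{sl}(2)$-invariant of total degree $N+1$. Its full part is a sum of $N$ invariants, the $j$th of which has degree two in $z_j$ and degree one in the other $z_i$.

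For $N=5$, Proposition 6.2(a) places each summand in $S^2\mathbb C^2\otimes S^4\mathbb C^2$. This space has no invariants, so the full part is zero.

For $N=3$, put $\omega_{ij}=x_i\xi_j-x_j\xi_i$. The full part is

$$
c_1\omega_{12}\omega_{13}+c_2\omega_{21}\omega_{23}+c_3\omega_{31}\omega_{32}.
$$

There are no invariants of multidegree $(3,0,1)$ or $(0,3,1)$. So the part of $\sigma$ linear in $z_3$ is $\omega_{12}(c_1\omega_{13}-c_2\omega_{23})$. Condition (6.1) for the pair $(1,2)$ gives $c_1=c_2$. In the same way $c_2=c_3$. ∎

## 7 Optimal order

Introduce free commuting variables $q_{ab}$, $(a,b)\ne(0,0)$, and the derivation $\hat\delta$ defined by $\hat\delta q_{ab}=a\,q_{a-1,b+r}$. The substitution $q_e\mapsto p_e$ carries $\hat\delta$ to $\delta$.

**Proposition 7.1.** *Let $\sigma$ be a symmetric polynomial, homogeneous of degree $m$ in $\xi$, with $\delta\sigma=0$. Then $\sigma=\Phi(p)$, where $\hat\delta\Phi=0$ and $\Phi$ involves only the $q_e$ with $e\in E_m$. Moreover, $\Phi$ is homogeneous of degree $m$ when $q_{ab}$ is given degree $b$.*

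**Proof.** For $l\le N$, the product $p_{e_1}\cdots p_{e_l}$ is a positive multiple of the symmetrisation of $z_1^{e_1}\cdots z_l^{e_l}$, plus terms of smaller length. So the products of at most $N$ power sums form a basis of the symmetric polynomials.

Thus $\sigma=\Phi(p)$ for a unique $\Phi$ with at most $N$ factors in each monomial. This $\Phi$ is homogeneous as stated. Since $\hat\delta$ preserves the number of factors, uniqueness gives $\hat\delta\Phi=0$.

Let $w>m$. By homogeneity, $\Phi$ does not contain $q_{0w}$. For $b\ge r$ we have

$$
\left[\frac{\partial}{\partial q_{ab}},\,\hat\delta\right]=(a+1)\frac{\partial}{\partial q_{a+1,b-r}} .
$$

So if $\Phi$ does not contain $q_{ab}$, it does not contain $q_{a+1,b-r}$ either. Starting from $(0,w)$, this excludes every variable of weight $w$. ∎

**Theorem 7.2.** *Let $2\le k\le N$ and $g\ne0,1$. The maximal number of independent integrals of $H_k$ of order at most $m$ is*

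$$
m\quad\text{if }\ m<k-1,\qquad\qquad \rho(m)-1\quad\text{if }\ m\ge k-1 .
$$

*In particular, $H_k$ has $2N-1$ independent integrals of order at most $m$ if and only if $m\ge m_k$. For $g=0,1$ the same statements hold for integrals with symmetric principal symbols.*

**Proof.** These numbers are attained by $H_1,\ldots,H_m$ when $m<r$, and by the operators of Theorem 5.2 otherwise.

For the upper bound, define a field $\mathcal K$ as follows.

- If $m<m_k$, it is generated by the $p_e$ with $e\in E_m$, together with $\xi_1,\ldots,\xi_N$ when $m>N$.
- If $m\ge m_k$, it is $\mathbb C(x,\xi)$.

In both cases the transcendence degree of $\mathcal K$ is at most $\rho(m)$. By Theorem 6.3 and Proposition 7.1, $\mathcal K$ contains the principal symbols of all integrals of order at most $m$. For symmetric symbols Proposition 7.1 alone gives this, for any $g$.

If $m<r$, then $\rho(m)=m$ and we are done. If $m\ge r$, then $\mathcal K$ contains $p_{10}$, and $\delta p_{10}=p_{0r}\ne0$. An element algebraic over a field of constants of $\delta$ is itself a constant of $\delta$. So $p_{10}$ is transcendental over the field generated by the symbols of the integrals, and at most $\rho(m)-1$ of these symbols are independent. ∎

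**Remark.** By Proposition 4.2, the highest order in (1.1) is optimal only for $k=N$ and for $(N,k)=(3,2)$. Theorem 5.2 lowers it in every other case.

## 8 The cases $N=3$, $4$ and $10$

For $N=3$ and $k=2$ there are four independent integrals of order at most two, namely $H_1,H_2,Y_{11},Y_{20}$. For $g\ne0,1$ there is no fifth, so a cubic integral is unavoidable.

For $N=4$ and $k=2$ the list (1.1) has orders $1,2,3,4,2,3,4$. Theorem 5.2 gives instead

$$
\left[\,H_1,\ H_2,\ H_3\ \big|\ Y_{11},\ Y_{20},\ Y_{12},\ Y_{21}\,\right],
$$

of orders $1,2,3,2,2,3,3$. The quartic operators $H_4$ and $B^{(2)}_3$ have been replaced by a quadratic and a cubic one.

For $N=10$, formula (1.2) gives the following highest orders.

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| list (1.1) | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 | 18 |
| optimal, $m_k$ | 5 | 8 | 9 | 10 | 12 | 13 | 15 | 16 | 18 |

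## 9 Miscellaneous results

The operators $Y_{ab}$ generate the whole symmetric part of the hidden symmetry, in the following sense.

**Proposition 9.1.** *Let $A$ be a permutation-invariant integral of $H_k$ with rational coefficients, homogeneous under dilations. Then, for some $n$, the operator $H_{k-1}^nA$ is a polynomial in the $Y_{ab}$ with $a+b\le N$. This applies in particular to the commutators $[Y_e,Y_{e'}]$.*

**Proof.** Let the principal symbol $\sigma$ of $A$ have degree $s$ in $x$. It is invariant under $x_i\mapsto x_i+c\,\xi_i^r$. Taking $c=-p_{10}/p_{0r}$ gives $p_{0r}^s\,\sigma=\sigma(\mu,\xi)$.

The $p_{ab}$ with $a+b\le N$ generate all symmetric polynomials [13, Chapter II]. Hence $p_{0r}^s\sigma=\Psi(y)$, where $\Psi$ involves only such exponents and all its terms have the same bidegree in $(x,\xi)$.

Choose any ordering of the factors in $\Psi(Y)$. The integral $H_r^sA-\Psi(Y)$ has the same degree under dilations as $H_r^sA$, but lower order. So it either vanishes or has a symbol of degree less than $s$ in $x$. Since $H_r=Y_{0r}$, induction on $s$ completes the proof. ∎

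In classical mechanics the result holds for functional independence of the integrals themselves, and not only of their leading parts.

**Theorem 9.2.** *Let $H=\sum_i\xi_i^2+2g^2\sum_{i<j}x_{ij}^{-2}$ with $g\ne0$, and let $m\ge1$. Consider the integrals of $H$ that are polynomials of degree at most $m$ in the momenta, with coefficients smooth on $\Omega$. The maximal number of functionally independent ones is*

$$
\min\{2N,\ m(m+3)/2\}-1 .
$$

**Proof.** Let $X=\operatorname{diag}(x_i)$, and let $L$ be the Lax matrix, with $L_{ii}=\xi_i$ and $L_{ij}=\sqrt{-1}\,g/x_{ij}$. Then $H=\operatorname{tr}L^2$, and there is a matrix $\Lambda$ such that [1, 14]

$$
\dot L=[\Lambda,L],\qquad \dot X=[\Lambda,X]+2L .
$$

It follows that the functions

$$
\operatorname{tr}\big((X\operatorname{tr}L-L\operatorname{tr}X)^aL^b\big)
$$

are conserved. Their parts of degree $a+b$ in $\xi$ are the $y_{ab}$ for $k=2$. Independence of leading parts implies functional independence, so Theorem 5.2 gives the lower bound.

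For the upper bound we may assume $m<m_2\le N$. Define $T_{ab}$ by

$$
\operatorname{tr}(\alpha X+\beta L)^n=\sum_{a+b=n}\binom na\alpha^a\beta^b\,T_{ab}.
$$

Then $T_{ab}$ has leading part $p_{ab}$, and $\dot T_{ab}=2a\,T_{a-1,b+1}$.

The homogeneous parts of an integral $A$ satisfy (6.2) with $k=2$, with $\gamma=-g^2$, and with the terms containing $\delta_2,\delta_3$ omitted. So Section 6 applies, and the leading part of $A$ is symmetric. By Proposition 7.1 it equals $\Phi(p)$ with $\hat\delta\Phi=0$. Then $A-\Phi(T)$ is an integral of lower degree.

By induction, $A$ is a polynomial in the $m(m+3)/2$ rational functions $T_e$, $e\in E_m$. One of them, $T_{10}$, is not conserved. The bound follows as in Theorem 7.2. ∎

Finally, consider the Hamiltonian of type $B_N$,

$$
H^B=\sum_i\partial_i^2-2\gamma\sum_{i<j}\left(\frac1{(x_i-x_j)^2}+\frac1{(x_i+x_j)^2}\right)-\gamma'\sum_i\frac1{x_i^2},
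$$

which is of type $D_N$ when $\gamma'=0$. Its standard commuting integrals have orders up to $2N$.

**Proposition 9.3.** *Let $n=2\lceil\sqrt{2N+1}\,\rceil-2$. Then $H^B$ has $2N-1$ independent integrals, invariant under signed permutations, of order at most $n+1$. There is no such set of order less than $n$.*

**Proof.** Let $E$ be the set of non-zero exponents with $a+b$ even and at most $n$. Then $|E|=(n/2+1)^2-1$, and $n$ is the least even number for which $|E|\ge2N$. Each line contains at most $n/2\le N$ points of $E$. By Theorem 4.1, the $p_e$ with $e\in E$ have transcendence degree $2N$.

Take the Dunkl operators of type $B_N$ [6, 9]. They commute and satisfy (2.1) with $k=2$. So the operators $M_{ij}=x_iD_j-x_jD_i$ commute with $\sum_lD_l^2$. Put $U_i=\sum_jM_{ij}^2$ and $W_i=\sum_jM_{ij}D_j$, and consider the integrals

$$
\operatorname{Res}\sum_iU_i^cW_i^\epsilon D_i^b,\qquad \epsilon\in\{0,1\},\quad \epsilon+b\ \text{even},\quad 2c+\epsilon+b\le n. \tag{9.1}
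$$

Here $\operatorname{Res}$ is the restriction to functions invariant under signed permutations. These integrals have order at most $2c+2\epsilon+b\le n+1$.

The symbols $u_i,w_i$ of $U_i,W_i$ satisfy

$$
w_i=p_{02}x_i-p_{11}\xi_i,\qquad w_i^2=p_{02}u_i-\tfrac12\xi_i^2\sum_ju_j .
$$

By the first relation, each $p_e$ with $e\in E$ is a rational function of $p_{11}$ and the $p_{e'}(w,\xi)$ with $e'\in E$. By the second, each $p_{e'}(w,\xi)$ is a polynomial in the symbols of (9.1). So $2N-1$ of these symbols are independent.

Conversely, the proof of Proposition 7.1 applies with $r=1$ and with $a+b$ restricted to even values. It shows that invariant symbols of integrals of order at most $m$ are polynomials in the $p_{ab}$ with $a+b$ even and at most $m$. For $m<n$ there are fewer than $2N$ of these. If $m\ge2$, one of them, $p_{11}$, is not killed by $\delta$. So at most $2N-2$ such integrals are independent. ∎

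## Concluding remarks

The order $N$ of the traditional complete sets comes from including all the Liouville integrals. Superintegrability itself needs only order about $2\sqrt N$, because the number of available integrals grows quadratically with the order.

We have not shown that the $2N-1$ operators of Theorem 5.2 close polynomially by themselves. Proposition 9.1 uses a larger finite family and a factor $H_{k-1}^n$. It also remains to decide whether an optimal classical set determines a generic trajectory uniquely, and to close the gap of one in Proposition 9.3.
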